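# Which paths detect coverings? Global inversion without local contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutú and Jaramillo proved that a local homeomorphism lifting a family of paths is a covering, provided the target can be locally contracted along those paths. We replace this hypothesis by a weaker one, which is also necessary under mild assumptions. We then prove the covering theorem, and with it Hadamard's global inversion theorem, for three classes of targets: all length surfaces, doubling length spaces that are linearly locally simply connected, and finite-dimensional RCD spaces. In contrast, both theorems fail for a generic geodesic metric on any closed smooth manifold of dimension at least three.

## 1. Introduction

Let $Y$ be a connected metric space and $\mathcal P$ a family of paths in $Y$, closed under reversal. Domains of local homeomorphisms are nonempty and Hausdorff.

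A local homeomorphism $f:X\to Y$ *lifts* $\mathcal P$ if every $p\in\mathcal P$ lifts from every point over $p(0)$. This is equivalent to the continuation property of [GJ], by the first step in the proof of their Theorem 2.6. We say that $\mathcal P$ *detects coverings* if every local homeomorphism that lifts $\mathcal P$ is a covering. We write $\mathcal R$ for the family of rectifiable paths. A *geodesic* is a shortest path of constant speed.

### Known results

The main theorem of Gutú and Jaramillo [GJ, Theorem 2.6] says that $\mathcal P$ detects coverings if $Y$ is $\mathcal P$-connected and *locally $\mathcal P$-contractible*. The latter means that each point has a neighbourhood which contracts to it by a homotopy whose tracks lie in $\mathcal P$. The case $\mathcal P=\mathcal R$ gives their metric Hadamard theorem [GJ, Theorem 4.6].

This theory was developed for length spaces in [GGJ] and surveyed in [Gu]. The related criterion [BH, I.3.28] assumes that geodesics are locally unique and vary continuously. If *all* continuous paths lift, topological hypotheses on $Y$ suffice [Bro, BM]. To my knowledge, the general criteria that use only geodesics or rectifiable paths all rely on a continuous local choice of such paths.

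### New results

A *chain* is a finite concatenation of members of $\mathcal P$; constant paths are allowed. We topologize chains by the Fréchet distance, that is, uniform distance up to reparametrization. Closed chains at $y$ form a group, modulo reparametrization and insertion or deletion of backtracks $p\bar p$.

Call a closed chain at $y$ *null* if it lies in the subgroup generated by $\mathcal O$, for every open set $\mathcal O$ of closed chains at $y$ that contains all chains $\alpha\bar\alpha$. Consider the following condition.

> $(*)$ Every $y$ has an open neighbourhood $U$ and a set $\mathcal A$ of chains starting at $y$ such that the endpoint map is a quotient map of $\mathcal A$ onto $U$, and $\alpha\bar\beta$ is null whenever $\alpha,\beta\in\mathcal A$ have the same endpoint.

**Theorem A.** *If $(*)$ holds, then $\mathcal P$ detects coverings. The converse holds if $\mathcal P$ is closed under subpaths and, for all $z$ and $\varepsilon>0$, the endpoints of chains from $z$ of diameter less than $\varepsilon$ form a neighbourhood of $z$.*

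The converse applies to $\mathcal R$ in every length space. Theorem 2.6 of [GJ] is the special case in which $\mathcal A$ consists of the tracks of a contraction, so that $\mathcal A\to U$ is a homeomorphism.

The next two theorems are the main geometric results.

**Theorem B.** *Let $Y$ be a locally compact length space.*

**(a)** *If $Y$ is a topological surface, possibly with boundary, then geodesics detect coverings. Hence so does $\mathcal R$.*

**(b)** *Suppose that each point has a neighbourhood $V$ and a constant $C\ge1$ such that, for $z\in V$ and $r<1/C$, the ball $B(z,r)$ is covered by $C$ balls of radius $r/2$, and every loop in it is null-homotopic in $B(z,Cr)$. Then $\mathcal R$ detects coverings.*

**(c)** *If $Y$, with a measure of full support, is an $\mathrm{RCD}^*(K,N)$ space with $1<N<\infty$, then $\mathcal R$ detects coverings.*

Part (a) assumes no regularity of the metric. Proposition 3.1 gives a geodesic 2-sphere that is nowhere locally $\mathcal R$-contractible. Part (b) applies to the wedge of round 2-spheres of radii $2^{-k}$, which is not even locally contractible.

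Part (c) includes all Ricci limit spaces. RCD spaces were known to have universal covers [MW] and to be semilocally simply connected [W]. Such topological information is not enough for (c), as the next theorem shows.

**Theorem C.** *Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. Let $\mathfrak M$ be the Baire space of geodesic metrics inducing its topology, with the uniform distance. For every $d$ in a comeagre subset of $\mathfrak M$, there are a connected $n$-manifold $X$ with a proper geodesic metric and a surjective local isometry $f:X\to(M,d)$ that lifts $\mathcal R$ but is not a covering. In fact, some null-homotopic loop has a non-closed lift.*

Put $D_x^-f=\liminf_{z\to x}d(f(z),f(x))/d(z,x)$.

**Corollary D.** *Let $Y$ be as in (a), (b) or (c). Let $X$ be a complete metric space and $f:X\to Y$ a local homeomorphism with $0<D_x^-f<\infty$ for all $x$. If*
$$\int_0^\infty\inf_{x\in\bar B(x_0,t)}D_x^-f\,dt=\infty$$
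*for some $x_0$, then $f$ is a covering.*

*The same assertion holds for every compatible length metric on $Y=\mathbb R^n$ if and only if $n\le2$.*

Several ideas come from earlier work. The subgroups in Theorem A are modelled on Spanier groups and on semicoverings [Br]. The use of a regular point in (c) follows Sormani–Wei and Mondino–Wei (see [MW]). Theorem C uses Gromov's almost nonpositively curved 3-spheres [Gr, BG], together with thin shortcuts in the spirit of [FO].

## 2. Lifting lemmas and Theorem A

Let $f:X\to Y$ be a local homeomorphism. A *section* over a subset of $Y$ is a continuous right inverse of $f$ on that subset. Sections over a connected set that agree at one point coincide. A section over an open set has open image. We write $x\alpha$ for the endpoint of the lift of $\alpha$ from $x$.

**Lemma 2.1.** *Suppose that $\alpha$ has a lift $\tilde\alpha$ from $x$. Every path from $f(x)$ sufficiently close to $\alpha$ lifts from $x$. Its lift lies in a prescribed neighbourhood of the image of $\tilde\alpha$ and ends in a prescribed neighbourhood of $x\alpha$.*

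*Proof.* Choose a partition $(t_i)$ and sections $s_i$, over open sets containing $\alpha[t_{i-1},t_i]$, that give $\tilde\alpha$. Then $s_i=s_{i+1}$ near $\alpha(t_i)$. So the same sections lift every nearby path. ∎

**Lemma 2.2.** *Let $\mathcal A$ be a set of paths from $y$ whose endpoint map is a quotient map onto an open set $U$. Suppose that $f$ lifts these paths and their reverses, and that $x\alpha$ depends only on $x$ and the endpoint of $\alpha\in\mathcal A$. Then $U$ is evenly covered.*

*Proof.* By Lemma 2.1, the map $\alpha\mapsto x\alpha$ descends to a section $s_x$ over $U$, for each $x\in f^{-1}(y)$. Existence and uniqueness of lifts of the reverses show that the open sets $s_x(U)$ partition $f^{-1}(U)$. ∎

If every point has an evenly covered neighbourhood, then $f$ is onto, because $Y$ is connected.

In a locally compact length space, the geodesics from $y$ of length less than $r$ satisfy the quotient hypothesis with $U=B(y,r)$, for small $r$. Indeed, their endpoint map is onto $U$ and proper, by Arzelà–Ascoli.

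**Lemma 2.3.** *Let $Y$ be proper and geodesic, and let $X$ be connected. Suppose that all rectifiable paths from $f(x_0)$ lift from $x_0$. Then $f$ lifts $\mathcal R$. Moreover,*
$$d_X(x,x')=\inf\{\ell(f\circ c):c\text{ joins }x\text{ to }x'\}$$
*is a compatible proper geodesic metric. For this metric $f$ is a local isometry and a submetry, meaning that it maps closed balls onto closed balls of the same radius.*

*Proof.* The points $x_0\alpha$ with $\alpha\in\mathcal R$ form an open and closed set, hence all of $X$. This gives the first claim.

A section over $B(y,3r)$ maps $B(y,r)$ isometrically onto a $d_X$-ball. The $R$-Lipschitz paths $[0,1]\to Y$ from $f(x_0)$ form a compact set, so Lemma 2.1 gives properness. A proper length space is geodesic. Lifting geodesics shows that $f$ is a submetry. ∎

**Proof of Theorem A.** Assume $(*)$, let $f$ lift $\mathcal P$, and let $f(x)=y$. The closed chains $\gamma$ with $x\gamma=x$ form a subgroup. This set contains every $\alpha\bar\alpha$, and it is open by Lemma 2.1. So it contains all null chains, and Lemma 2.2 applies.

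For the converse, fix $y$. Let $\mathcal O$ be an open set as in the definition of null chains, and let $H$ be the subgroup it generates. Let $X_{\mathcal O}$ be the set of chains from $y$, where $\alpha$ and $\beta$ are identified if $\alpha\bar\beta\in H$. Let $f$ be the endpoint map. Chains act by concatenation, and we put
$$\rho(x,x')=\inf\{\operatorname{diam}\beta:x\beta=x'\}.$$

For each $\alpha$ there is $\delta>0$ such that $\alpha\beta\bar\alpha\in\mathcal O$ for all closed chains $\beta$ at its endpoint of diameter less than $\delta$. Therefore $\rho$ is a metric, and $f$ is injective on the $\delta/2$-ball about $[\alpha]$. The map $f$ is 1-Lipschitz, and it is open by the hypothesis on small chains. So it is a local homeomorphism. It lifts $p\in\mathcal P$ by $t\mapsto x\,p|_{[0,t]}$.

Suppose that every ball $B(y,1/k)$ contains a non-null closed chain $\gamma_k$ at $y$, witnessed by $\mathcal O_k$. Then $\bigsqcup_kX_{\mathcal O_k}\to Y$ is a local homeomorphism with metrizable domain that lifts $\mathcal P$. Each $\gamma_k$ has a non-closed lift, so this map is not a covering.

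Thus, if $\mathcal P$ detects coverings, all closed chains at $y$ in some ball about $y$ are null. Let $\mathcal A$ consist of all chains from $y$ in that ball. Its endpoint map is open, so $(*)$ holds. ∎

## 3. Surfaces

**Proof of Theorem B(a).** Let $f$ lift geodesics, and fix $y$. Choose a closed disc neighbourhood $\Delta$ of $y$ so small that any two of its points are joined by a geodesic of $Y$. By Lemma 2.2, it suffices to prove that $x\alpha=x\alpha'$ whenever $f(x)=y$ and $\alpha,\alpha'$ are geodesics in $\Delta$ from $y$ to a common point. Suppose this fails.

*Step 1: a disc bounded by two geodesics.* The set of times at which the two lifts agree is open and closed in the compact set $\{t:\alpha(t)=\alpha'(t)\}$. So there are consecutive meeting times $t_1<t_2$ such that the lifts agree at $t_1$ but not at $t_2$. The two geodesics can meet only at equal times.

Restricting to $[t_1,t_2]$, we obtain two geodesics from a point $a$ that form a Jordan curve, and whose lifts from some $\tilde a$ have different endpoints. Let $D\subset\Delta$ be the closed disc they bound. We will construct a section over $\partial D$ through $\tilde a$, which is a contradiction.

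Every $w\in D$ is joined to $a$ by a geodesic lying in $D$. To see this, take any geodesic from $a$ to $w$, and replace the part before its last point on $\partial D$ by part of a side of $D$.

The geodesics from $a$ in $D$ form a compact family. By Lemma 2.1, the set $Q$ of endpoints of their lifts from $\tilde a$ is compact. Hence there is $\varepsilon>0$ such that through every $q\in Q$ there is a section $s_q$ over $B(f(q),\varepsilon)$. Put $\delta=\varepsilon/10$.

*Step 2: a tree.* Identify $D$ with a square having $a$ as a corner. Divide it by a grid into at least four closed squares of $d$-diameter less than $\delta$.

Starting from $\{a\}$, build a finite tree $T\subset D$ containing all their centres, as follows. For each new centre, take a geodesic in $D$ from $a$ to it, and add the part after its last point on the existing tree. Every arc of $T$ from $a$ is then a geodesic. Lifting these arcs gives a section $\sigma:T\to Q$.

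An embedded finite graph in the plane can be uniformly approximated by polygonal embeddings [Mo, Chapter 6]. Shrink $T$ slightly into the interior of $D$ and apply this fact. We obtain a homeomorphism $\psi$ from $T$ onto a polygonal tree $T'\subset D$ in general position with respect to the grid. We may assume that $\psi$ moves points by less than $\delta$, and keeps $a$ and each centre in its square.

Define a section over $T'$ by
$$s(\psi(w))=s_{\sigma(w)}(\psi(w)).$$
It is continuous, because $s_{\sigma(w')}=s_{\sigma(w)}$ on $B(w,\varepsilon/2)$ for $w'\in T$ near $w$.

*Step 3: extension over the grid.* Let $\Gamma$ be the union of $T'$ and the grid, including $\partial D$. It is a finite connected plane graph. Since $T'$ meets the boundary of every square, every vertex of $\Gamma$ is within two edges of $T'$.

Extend $T'$ to a spanning tree $T''$ by branches of depth at most two, and extend $s$ along them using the sections $s_q$. At each vertex $v$ we now have $s(v)=s_q(v)$ for some $q\in Q$ with $d(v,f(q))<3\delta$. So there is a section over $B(v,7\delta)$ through $s(v)$.

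The edges outside $T''$ are dual to a spanning tree of the dual graph. Root that tree at the unbounded face, and treat each bounded face after all its descendants.

When a face is treated, $s$ is already defined on its whole boundary walk except for the open edge $e$ separating it from its parent. The rest of the walk is connected and contains both ends of $e$. The face lies in one grid square. Therefore $s$ agrees on the rest of the walk with a single section over $B(v,7\delta)$, where $v$ is an end of $e$. Use that section to extend $s$ over $e$.

This produces a section over $\Gamma\supset\partial D$. The part of $\Gamma$ in the corner square at $a$ is connected, and $s=s_{\tilde a}$ at $\psi(a)$. Hence $s(a)=\tilde a$, as required. ∎

The following example shows that part (a) goes beyond [GJ] even for rectifiable paths.

**Proposition 3.1.** *There is a compatible geodesic metric on $S^2$ for which no nonempty open set contracts to a point along rectifiable tracks.*

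*Proof.* A sweep-out of a 2-sphere is a family of loops, beginning and ending with constant loops, that has nonzero degree. By Liokumovich's theorem [L] and scaling, there are Riemannian 2-spheres $(\Sigma_k,\sigma_k)$ of diameter at most $2^{-k}$ in which every sweep-out contains a loop longer than $k$.

Start with the round metric $g_0$. Choose discs $D_k$ so that every nonempty open set contains infinitely many of them. Let $c_k:S^2\to\Sigma_k$ be smooth, constant outside $D_k$, and a diffeomorphism from the interior of $D_k$ onto the complement of a point. Put $g_k=g_{k-1}+c_k^*\sigma_k$.

For each $k$, we obtain $c_k$ by rescaling a fixed map of the unit disc. By compactness, each point of the unit disc is joined to its boundary by a path of uniformly bounded Euclidean length whose image has length less than $2^{1-k}$. Taking $D_k$ small enough therefore gives
$$d_{k-1}\le d_k\le d_{k-1}+7\cdot2^{-k}$$
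for the distance functions. The limit $d$ is a compatible geodesic metric, and every $c_k$ is 1-Lipschitz for $d$.

Suppose that $H$ contracts an open set along rectifiable tracks. Track length is lower semicontinuous. By Baire's theorem, it is at most some $L$ on a nonempty open set. Take $D_k$ in this set with $k>2L$.

The map $c_kH$ on $D_k\times[0,1]$ is constant on one end and has degree $\pm1$ on the other. So its restriction to $\partial D_k\times[0,1]$ induces a map $S^2\to\Sigma_k$ of degree $\pm1$ whose meridians have length at most $L$. Pairing a moving meridian with a fixed one gives a sweep-out by loops of length at most $2L$. This is a contradiction. ∎

## 4. Doubling spaces and RCD spaces

Let $f$ lift $\mathcal R$, and define
$$\lambda(x)=\inf\{\ell(\gamma):\gamma\text{ is a rectifiable loop at }f(x),\ x\gamma\ne x\}.$$
Since $f$ is a local homeomorphism, $\lambda$ is locally bounded away from zero. By Lemma 2.2, it suffices to bound $\lambda$ away from zero on each fibre.

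**Proof of Theorem B(b).** Fix $y$. We claim that there is a constant $A$ with the following property, for $z=f(x)$ near $y$ and all small $r$.

> If $\lambda(x)<r$, then $\lambda(x\alpha)<r/2$ for some path $\alpha$ of length at most $Ar$.

Put $\theta=r/20$. Choose a maximal $\theta$-separated subset of $B(z,Cr)$ containing $z$. Its cardinality is bounded in terms of $C$. Let $\mathcal K$ be the flag complex on this set whose edges join points at distance less than $3\theta$. Realize each edge by a path in $Y$ of length less than $3\theta$.

Take a loop $\gamma$ of length less than $r$ with $x\gamma\ne x$. Cut it into 20 pieces shorter than $\theta$. Join the division points to vertices $v_i$ by paths shorter than $\theta$, using constant paths at $v_0=v_{20}=z$. The $v_i$ form an edge loop $c$.

This loop is null-homotopic in $\mathcal K$. Indeed, triangulate a null-homotopy of $\gamma$ in $B(z,Cr)$ so that simplices have images of diameter less than $\theta$. Send each vertex to a net point within distance less than $\theta$, using $v_i$ at the division points. This gives a simplicial map to $\mathcal K$. Its boundary path from $v_i$ to $v_{i+1}$ lies in the closed star of $v_i$, so its boundary loop is homotopic to $c$.

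Thus, up to backtracks, $c$ is a product of loops $\omega\beta\bar\omega$, where $\omega$ is an edge path and $\beta$ bounds a triangle. There are only finitely many combinatorial pairs $(\mathcal K,c)$. So every $\omega$ can be chosen with at most $m=m(C)$ edges. Put $A=1+3m/20$.

Suppose that the claim fails. Each $\beta$ has length less than $9\theta<r/2$, so it fixes $x\omega$. Hence $xc=x$. The quadrilateral between a piece of $\gamma$ and the corresponding edge of $c$ has length less than $6\theta$. So it lifts to a loop from the corresponding point of the lift of $\gamma$. Induction along $\gamma$ gives $x\gamma=xc=x$, a contradiction. This proves the claim.

Now let $r$ be small, and suppose that $f(x_0)=y$ and $\lambda(x_0)<r$. Iterating the claim gives points $x_{k+1}=x_k\alpha_k$ with
$$\lambda(x_k)<2^{-k}r,\qquad \ell(\alpha_k)\le A2^{-k}r.$$
The infinite concatenation of the $\alpha_k$ extends to a rectifiable path on a closed interval, in the compact ball $\bar B(y,2Ar)$. This path lifts, so $(x_k)$ converges. That contradicts the local lower bound on $\lambda$. ∎

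For (c) we use the following facts about $\mathrm{RCD}^*(K,N)$ spaces.

1. A proper geodesic metric measure space that is locally isomorphic to such a space is again one. Indeed, $\mathrm{RCD}^*$ amounts to infinitesimal Hilbertianity, which is local, together with the strong $\mathrm{CD}^e(K,N)$ condition, which is local-to-global [EKS, Theorems 3.14 and 3.17].
2. The Bishop–Gromov inequality bounds the size of an $s$-separated subset of an $R$-ball in terms of $K,N,R,s$. Normalized pointed sequences have measured Gromov–Hausdorff convergent subsequences, and the curvature condition passes to limits (see [EKS, Ki]).
3. An $\mathrm{RCD}^*(0,N)$ space containing a line splits along it as $\mathbb R\times Z$, where $Z$ is a point or an $\mathrm{RCD}^*(0,N-1)$ space [Gi].
4. Every such space other than a point has a *$k$-regular* point for some $k\ge1$, that is, a point whose only tangent cone is $\mathbb R^k$ [MN]. The largest such $k$, called the dimension, is lower semicontinuous under the convergence in (2) [Ki].

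**Proof of Theorem B(c).** Assume that $Y$ is not a point. Let $k$ be its dimension and $y_*$ a $k$-regular point. Give each connected $X\to Y$ that lifts $\mathcal R$ the metric of Lemma 2.3 and the pulled-back measure. By (1), it is an $\mathrm{RCD}^*(K,N)$ space, and its dimension is $k$.

*Step 1: there is $s>0$, independent of $X$, such that the fibre over $y_*$ is $s$-separated.*

Otherwise there are such spaces $X_i$ with two points over $y_*$ at distance $s_i\to0$. Rescale by $1/s_i$ and pass to a limit based at one of these points. We obtain an $\mathrm{RCD}^*(0,N)$ space $X_\infty$ of dimension at most $k$, and a submetry $p:X_\infty\to\mathbb R^k$. The fibre $Z=p^{-1}(0)$ contains two points at distance 1.

The first coordinate $u$ of $p$ is a submetry from a proper space onto $\mathbb R$. So there is a line $c$ with $u(c(t))=t$. For all $z$ and $t>0$,
$$t-d(z,c(t))\le u(z)\le d(z,c(-t))-t.$$
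Letting $t\to\infty$ shows that $u$ is the $\mathbb R$-coordinate of the splitting along $c$.

The restriction of $p$ to $u^{-1}(0)$ is a submetry onto $\mathbb R^{k-1}$. By induction, $X_\infty=\mathbb R^k\times Z$. Since $Z$ is not a point, (4) gives $\dim X_\infty\ge k+1$, a contradiction.

*Step 2: arbitrary fibres.* Suppose that $f:X\to Y$ lifts $\mathcal R$ and that $\inf\lambda=0$ on $f^{-1}(y)$. Inductively choose $x_j\in f^{-1}(y)$ and loops $\gamma_j$ with
$$x_j\gamma_j\ne x_j,\qquad \ell(\gamma_j)<\min\{1,\lambda(x_1),\dots,\lambda(x_{j-1})\}.$$

The $m$-fold fibre product $X\times_Y\dots\times_YX\to Y$ is a local homeomorphism that lifts $\mathcal R$. Consider its component containing $\xi=(x_1,\dots,x_m)$. For $i<j\le m$, the points $\xi\gamma_i$ and $\xi\gamma_j$ differ in coordinate $i$.

Fix a rectifiable path $\beta$ from $y$ to $y_*$. The $m$ distinct points $\xi\gamma_j\beta$ lie over $y_*$ and in $B(\xi,1+\ell(\beta))$. By Step 1 they are $s$-separated. For large $m$ this contradicts (2). ∎

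## 5. Failure in dimensions at least three

Fix $M$ as in Theorem C. The continuous pseudometrics on $M$ that have midpoints form a closed subset of $C(M\times M)$. The space $\mathfrak M$ consists of those that are positive off the diagonal, which is a $G_\delta$ condition. So $\mathfrak M$ is a Baire space.

### Small spheres with large unfoldings

We use Gromov's theorem [Gr], proved in detail in [BG]: *for every $\epsilon>0$, the sphere $S^3$ has a Riemannian metric with diameter at most $\epsilon$ and sectional curvature at most $\epsilon$.*

**Lemma 5.1.** *For $n\ge3$ and $\eta,L>0$, there are a Riemannian $n$-sphere $\Sigma$ of diameter less than $\eta$, a connected Riemannian manifold $E$, a local isometry $\pi:E\to\Sigma$ and a point $o\in E$ such that $\bar B(o,L)$ is compact and contains a point at distance $L$ from $o$.*

*Proof.* For $n=3$, choose Gromov's metric $\sigma$ with diameter less than $\eta/3$ and with no conjugate points within distance $2L$. Let $E$ be the open $2L$-ball in a tangent space, with the metric pulled back by $\pi=\exp$. Take $o=0$ and apply the Gauss lemma.

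For $n\ge4$, regard $S^n$ as the unit sphere in $\mathbb R^3\times\mathbb R^{n-2}$. Let $q:S^n\to S^3$ be the projection to the unit 3-ball, followed by the standard smooth collapse of its boundary to a point. The fibres of $q$ are spheres of positive dimension.

Put $g_t=q^*\sigma+t^2g_{\rm round}$. A smooth path avoiding the collapsed point has a piecewise smooth lift with any prescribed endpoints over its ends. The $g_t$-length of this lift tends to the $\sigma$-length of the path as $t\to0$. The distance functions for $t\le1$ are equicontinuous, so $\Sigma=(S^n,g_t)$ has diameter less than $\eta$ for small $t$.

Give $E'=S^n\times_{S^3}E$ the metric pulled back from $\Sigma$. The projection $E'\to E$ is proper and onto, has connected fibres, and does not increase lengths. Hence $E'$ is connected and has the required properties at any point over $o$. ∎

### Extending a local homeomorphism

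**Proposition 5.2.** *Let $d\in\mathfrak M$ and $R,\varepsilon>0$. Let $F:W\to M$ be a local homeomorphism from a connected manifold, let $A\subset W$ be compact, and let $w_0\in A$. Then there are:*

- *a metric $d'\in\mathfrak M$ with $\|d'-d\|_\infty<\varepsilon$;*
- *a connected manifold $W'$ containing an open neighbourhood of $A$ in $W$;*
- *a local homeomorphism $F':W'\to M$ equal to $F$ on that neighbourhood;*
- *a compact set $A'\subset W'$,*

*such that every path from $F(w_0)$ of $d'$-length at most $R$ lifts from $w_0$ into $A'$.*

We first enlarge the metric, so that short lifts cannot leave $W$. We then restore the original distances by gluing in small spheres as shortcuts. Away from $A$, the lifted shortcuts are replaced by the manifolds of Lemma 5.1, which prevents them from carrying a path far.

*Proof.* **Step 1: constants.** Assume that $\varepsilon<1$ and $R>\operatorname{diam}(M,d)+1$. Choose compact sets with $A\subset\operatorname{int}A_1$ and $A_1\subset\operatorname{int}A_2$.

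Choose $0<\tau<\varepsilon/6$ so that through every $w\in A_2$ there is a section over $B_d(F(w),\tau)$, with values in $A_1$ if $w\in A$. Choose $\eta>0$ with $\eta(R/\tau+1)<\tau/100$.

Fix a Riemannian metric $g$. By thickening $d$-geodesics and using compactness, choose finitely many compact connected smooth domains of $d$-diameter less than $\tau$, such that each pair $a,b$ with $d(a,b)\le\tau-\eta$ lies in the interior of one of them. There is $\kappa_0\ge1$ such that the inner $g$-distance in each domain is at most $\kappa_0d_g$. This bound is unchanged when $g$ is rescaled.

Put $\kappa=3\kappa_0$, fix an integer $J>2R/\tau$, and define
$$G(s)=R+\frac R\tau(s+2),\qquad D_J=R,\qquad D_j=R+\kappa\bigl(G(D_{j+1})+1\bigr),\qquad B=G(D_1).$$
Only now choose $h=\Lambda^2g$, with $\Lambda$ so large that
$$d_h(a,b)\le R\ \Longrightarrow\ d(a,b)<\eta, \tag{5.1}$$
$$\operatorname{dist}_{F^*h}(A_1,\,W\setminus\operatorname{int}A_2)>B. \tag{5.2}$$

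**Step 2: tubes.** Take a finite set that is sufficiently $h$-dense among the pairs with $d(a,b)\le\tau-\eta$. Join each of its pairs by a shortest path within one of the domains. Since $n\ge3$, we can approximate these paths, uniformly and in length, by disjoint smooth embedded arcs. We obtain finitely many arcs $e:[0,\ell_e]\to M$ of unit $h$-speed with these properties:

- each has $d$-diameter less than $\tau$;
- $|t-t'|<\kappa_0d_h(e(t),e(t'))+1$;
- if $d(a,b)\le\tau-\eta$, some arc has its ends at $h$-distance less than $\eta$ from $a$ and $b$.

For each $e$, take $\pi_e:E_e\to\Sigma_e$ and $o_e$ from Lemma 5.1, with $L=2\ell_e+B+10$. Project a shortest path from $o_e$ to $\Sigma_e$ and perturb it. This gives an embedded unit-speed arc $e':[0,\ell_e]\to\Sigma_e$ whose lift $\tilde e$ from $o_e$ satisfies
$$|t-t'|<\operatorname{dist}(\tilde e(t),\tilde e(t'))+1.$$

Using Fermi coordinates and cutoff functions, make the metrics Euclidean near all the arcs $e$ and $e'$, with the arcs straight. The changes can be arbitrarily $C^0$-small. So the strict inequalities above persist, and $\bar B(o_e,L-1)$ remains compact.

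For small $r<\eta$, the closed $r$-neighbourhoods $N_e\subset M$ and $N'_e\subset\Sigma_e$ of the arcs are both copies of the $r$-neighbourhood of a Euclidean segment of length $\ell_e$. Identify their boundaries with one sphere $S_e$. The tubes $N_e$ are disjoint and have $d$-diameter less than $\tau$. Put
$$M^\circ=M\setminus\bigcup_e\operatorname{int}N_e,\qquad \Sigma_e^\circ=\Sigma_e\setminus\operatorname{int}N'_e.$$

For small $r$, inner distances in these complements exceed ambient distances by less than $\eta$. To see this, move the endpoints radially out of tubes of a fixed tiny radius, and then to a finite net outside those tubes. Join the net points by finitely many almost shortest paths that miss the arcs. These paths also miss all sufficiently thin tubes.

Let $t:S_e\to[0,\ell_e]$ be the nearest-point projection to the axis. It is 1-Lipschitz. Call the lift of $N_e'$ around $\tilde e$ the *base tube*. For $p,p'\in S_e$,
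$$|t(p)-t(p')|\le\kappa\bigl(\operatorname{dist}(p,p')+1\bigr). \tag{5.3}$$
Here distance is measured either in $(M,h)$, or in $E_e$ with $S_e$ bounding the base tube. Conversely, $p$ and $p'$ are joined within the tube by a path of length at most $|t(p)-t(p')|+2$.

**Step 3: the metric $d'$.** For each $e$, join $M^\circ$ to $\Sigma_e^\circ$ by a *neck* $S_e\times[0,\tau/2]$ with the product metric. By the generalized Schoenflies theorem, the neck together with $\Sigma_e^\circ$ is a closed ball. Identify this ball with $N_e$ by a homeomorphism fixing the boundary. The glued length metric becomes an element $d'\in\mathfrak M$.

Let $a,b\in M^\circ$. Divide a $d$-geodesic between them into $m\le d(a,b)/(\tau-\eta)+1$ pieces of length at most $\tau-\eta$, and choose an arc for each piece. Passing between points of $S_e$ through $\Sigma_e^\circ$ costs at most $\tau+2\eta$. Each connection in $M^\circ$ costs at most $5\eta$. Thus
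$$d'(a,b)\le m(\tau+7\eta)+5\eta\le d(a,b)+2\tau<R.$$

Conversely, suppose that a $d'$-geodesic from $a$ to $b$ makes $m'$ excursions from $M^\circ$ that cross a whole neck. Each has length at least $\tau$, and its ends are at $d$-distance less than $\tau$. Collapsing the necks projects the remaining $m'+1$ subpaths to paths of $h$-length at most $R$. By (5.1),
$$d(a,b)\le m'\tau+(m'+1)\eta\le d'(a,b)+\tau.$$

Every point of $N_e$ is within $\tau$ of some boundary point in both metrics. Hence $\|d'-d\|_\infty\le6\tau<\varepsilon$.

**Step 4: the manifold $W'$.** Only finitely many components of $F^{-1}(N_e)$ meet $A_2$. By the choice of $\tau$, each of them maps homeomorphically onto $N_e$. Call such a component *inner* if it meets $A$, and *outer* otherwise. Inner components lie in $A_1$. Remove the interiors of all outer components from $W$, and call the result the *root*.

Put $\rho_e=\ell_e+1+B$. Only finitely many components of $\pi_e^{-1}(N_e')$ meet $\bar B(o_e,\rho_e)$. Each maps homeomorphically onto $N_e'$, because the straight segments in this convex tube lift inside the compact ball $\bar B(o_e,L-1)$. Let $E_e^\circ$ consist of $E_e\setminus\pi_e^{-1}(N_e')$ together with the boundary spheres of these components.

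Attach new pieces in the pattern of a tree, using two rules repeatedly.

- To a free boundary sphere of type $e$ in the root or in a copy of $M^\circ$, attach a neck. To its other end attach a new copy of $E_e^\circ$, along the boundary of the base tube.
- To a free boundary sphere in a copy of $E_e^\circ$, attach a neck. To its other end attach a new copy of $M^\circ$, along $\partial N_e$.

Let $W'$ be the component of the resulting manifold that contains the root. The maps $F$, the $\pi_e$, and the identity maps of necks and of $M^\circ$ combine to give a local homeomorphism $F':W'\to M$. It equals $F$ near $A$. Each piece has finitely many neighbours.

**Step 5: short paths stay in a compact set.** Let $c$ be a path in $W'$ from $w_0$ whose projection has $d'$-length at most $R$.

Give the necks at the root depth 1, the next necks depth 2, and so on. The *near end* of a neck is the end towards the root. Its *branch* consists of the neck and everything beyond it. Since $J\tau/2>R$, the path $c$ cannot cross a neck of depth $J$.

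*Claim.* If a subpath of $c$ stays in the branch of a neck of depth $j$ and joins points $p,p'$ of its near end, then $|t(p)-t(p')|\le D_j$.

We use downward induction on $j$. If the subpath does not reach the far end of the neck, then $|t(p)-t(p')|\le R$. This covers $j=J$.

Otherwise let $p_1,p_2$ be its first and last points on the far end. Let $P$ be the piece attached there, with ambient manifold $\widehat P=(M,h)$ or $E_e$. We turn the portion from $p_1$ to $p_2$ into a path in $\widehat P$.

Project every excursion from $P$ that stays in a neck to the adjacent boundary sphere of $P$. This does not increase length. Every other excursion crosses a neck of depth $j+1$ twice, so there are at most $R/\tau$ of them. By induction, each can be replaced by a path of length at most $D_{j+1}+2$ inside the corresponding removed tube. Therefore
$$\operatorname{dist}_{\widehat P}(p_1,p_2)\le G(D_{j+1}).$$
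By (5.3), $|t(p)-t(p')|\le R+\kappa(G(D_{j+1})+1)=D_j$. This proves the claim.

Whenever $c$ is in a copy of $E_e^\circ$, apply the same replacement to the portion since its last visit to the boundary of the base tube. It shows that $c$ is within distance $B$ of that tube in $E_e$. So $c$ lies in the compact set $E_e^\circ\cap\bar B(o_e,\rho_e)$.

Now suppose that $c$ reaches a point of the root outside $\operatorname{int}A_2$. Consider the first such point, and the portion of $c$ since its last preceding visit to the part of the root in $A_1$. This portion avoids the interiors of the inner components and of the components that miss $A_2$. Its lengths in the root are therefore $F^*h$-lengths. The same replacement turns it into a path in $W$ of $F^*h$-length at most $G(D_1)=B$. This contradicts (5.2).

Thus all such paths $c$ lie in a fixed finite union $A'$ of compact sets. In particular, every partial lift from $w_0$ of a path of $d'$-length at most $R$ stays in $A'$. It therefore extends to a full lift. ∎

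### Proof of Theorem C

In the Banach–Mazur game, two players alternately choose nested nonempty open subsets of $\mathfrak M$. A set is comeagre if the second player can force the intersection to lie in it [Ke, 8.33]. We describe such a strategy.

Let $W_0=\mathbb C\times\mathbb R^{n-2}$, and map it into a chart of $M$ by $F_0(z,u)=(e^z,u)$. Let $O_0$ be an open ball containing $w_0=(0,0)$ and $(2\pi i,0)$. The segment between these two points is a non-closed lift of a null-homotopic loop. Put $y_0=F_0(w_0)$.

In round $k$, the first player chooses an open set $\mathcal U_k$. Apply Proposition 5.2 to $F_{k-1}$ and a metric in $\mathcal U_k$, with $A=\overline{O}_{k-1}$ and $R=k$. We obtain $d_k\in\mathcal U_k$, a map $F_k:W_k\to M$ and a compact set $A'$. Choose a connected, relatively compact open set $O_k\subset W_k$ containing $A\cup A'$.

There is an open neighbourhood $\mathcal V_k\subset\mathcal U_k$ of $d_k$ such that, for every $d\in\mathcal V_k$, all paths from $y_0$ of $d$-length at most $k$ lift from $w_0$ into $O_k$. Otherwise, take metrics tending to $d_k$ and offending paths that are $k$-Lipschitz for them. A subsequence of these paths converges uniformly to a path that is $k$-Lipschitz for $d_k$. That path lifts into $A'$, which contradicts Lemma 2.1. The second player chooses $\mathcal V_k$.

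The increasing union $X=\bigcup_kO_k$ is a connected manifold, and the maps $F_k$ define a local homeomorphism $f:X\to M$. For $d\in\bigcap_k\mathcal V_k$, every $d$-rectifiable path from $y_0$ lifts from $w_0$. By Lemma 2.3, $f$ lifts $\mathcal R$ and is a surjective local isometry for a proper geodesic metric on $X$. The segment in $O_0$ shows that $f$ is not a covering. ∎

### Proof of Corollary D

By [GJ, Theorem 4.1 and Lemmas 4.4–4.5], completeness of $X$ and the integral condition imply the continuation property for $\mathcal R$. That implication uses no contractibility of $Y$. Theorem B now gives the first assertion.

This covers $Y=\mathbb R^2$ by (a). It covers $Y=\mathbb R$ by (b), since a compatible length metric makes $\mathbb R$ isometric to an interval.

For $n\ge3$, apply Theorem C to the torus $T^n$ and lift $f$ to the universal covers. We obtain a local isometry $\tilde f:\widetilde X\to(\mathbb R^n,\tilde d)$ between proper geodesic spaces. It satisfies $D^-\tilde f\equiv1$, so the integral condition holds. The non-closed lift of a null-homotopic loop shows that $\tilde f$ is not injective. Since $\widetilde X$ is connected and $\mathbb R^n$ is simply connected, $\tilde f$ is not a covering. ∎
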